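\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\Mob}{\operatorname{Mob}}

\newtheorem*{thm*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjx}{Conjecture}
\renewcommand{\theconjx}{\Alph{conjx}}
\newtheorem{remx}{Remark}
\renewcommand{\theremx}{\Alph{remx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Farey fractions near missing digits sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Yu on rational approximation in middle-$p$th Cantor sets. The theorem comprises the Levesley--Salp--Velani conjecture and two Khinchine type statements for $p=15$, and the Bugeaud--Durand formula near the Dirichlet exponent for $p=10^7+1$. We deduce all of these from one Fourier computation, which gives the measure of a neighbourhood of the Farey fractions. The proof needs no computer calculation, homogeneous dynamics, mass transference principle or correlation estimate.
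\end{abstract}

\maketitle

\section{Introduction}
\subsection{Mahler's question and three conjectures}
Mahler \cite{Mahler} asked how well the irrational points of Cantor's set can be approximated by rational numbers. We first fix the language in which this is now studied. For $\psi:\mathbb{N}\to(0,1]$ and $\gamma\in\mathbb{R}$, put
\[
W(\psi,\gamma)=\{x\in\mathbb{R}:\|qx-\gamma\|\leq\psi(q)\text{ for infinitely many }q\in\mathbb{N}\},
\]
where $\|\cdot\|$ is the distance to $\mathbb{Z}$. Write $W(\psi)=W(\psi,0)$, $\psi_\nu(q)=q^{-\nu}$, $W_\nu=W(\psi_\nu)$ and $W_{>1}=\bigcup_{\nu>1}W_\nu$.

Take an integer $p\geq3$ and a set $D\subset\{0,\dots,p-1\}$ with $\#D\geq2$. The associated \emph{missing digits measure} $\mu$ is the law of $\sum_{j\geq1}a_jp^{-j}$, where the $a_j$ are independent and uniform on $D$. Its support $K$ is a \emph{missing digits set}, of Hausdorff dimension
\[
s=\log\#D/\log p.
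\]
When $p$ is odd and only the digit $(p-1)/2$ is missing, we write $\mu_p$ and $K_p$. Three conjectures have shaped the subject.

\begin{conjx}[Levesley, Salp and Velani \cite{LSV}]\label{LSV}
$\Haus K\cap W_{>1}=s$.
\end{conjx}
\begin{conjx}[Bugeaud and Durand \cite{BD}]\label{BD}
For $\nu>1$,
\[
\Haus K\cap W_\nu=\max\left\{\frac{s}{\nu+1},\ s+\frac{2}{\nu+1}-1\right\}.
\]
\end{conjx}
\begin{conjx}[Kleinbock, Lindenstrauss and Weiss \cite{KLW}]\label{KH}
For non-increasing $\psi$, the value of $\mu(W(\psi))$ is $0$ or $1$ according as $\sum_q\psi(q)$ converges or diverges.
\end{conjx}

\begin{thm*}[Known results] The following is a partial list. None of it is used in our proofs.
\begin{itemize}
\item[(1)] Yu \cite{Yu}: Theorem \ref{Main} below.
\item[(2)] Khalil, L\"uthi \cite{KL}: Conjecture \ref{KH} for $s$ close to $1$. B\'enard, He, Zhang \cite{BHZ}: Conjecture \ref{KH} in full.
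\item[(3)] Chen \cite{Chen}: Conjecture \ref{LSV} in full.
\item[(4)] Chow, Varj\'u, Yu \cite{CVY}: Conjecture \ref{BD} for $\nu$ close to $1$, if $p\geq7$ and one digit is missing. He, Liao \cite{HL1,HL2}: the same with a Hausdorff measure refinement, first for thick sets and then for every $K$.
\end{itemize}
\end{thm*}

\subsection{Statement of the main result}
Our purpose is to give a simple proof of \cite[Theorem A]{Yu}.

\begin{thmx}[Yu]\label{Main} \leavevmode
\begin{itemize}
\item[(1)] $\Haus K_{15}\cap W_{>1}=\Haus K_{15}$.
\item[(2)] If $\psi$ is non-increasing and $\sum_q\psi(q)<\infty$, then $\mu_{15}(W(\psi))=0$. If $\psi(q)=1/(q\log\log q)$ for large $q$, then $\mu_{15}(W(\psi))=1$.
\item[(3)] The formula in Conjecture \ref{BD} is true for $K_{10^7+1}$ and all $\nu\in(1,1+c)$, for some $c>0$.
\end{itemize}
\end{thmx}

\begin{remx}\label{General}
We obtain $c=1/20$. We also recover the general form of the theorem given in \cite[Remark A]{Yu}. Put
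\[
\dim_{l^1}\mu=\sup\Big\{\kappa:\sum_{\xi\in\mathbb{Z},\,|\xi|\leq R}|\hat\mu(\xi)|\ll R^{1-\kappa}\text{ for }R\geq 1\Big\}\in[0,1].
\]
Then (1) and (2) hold for any missing digits measure with $\dim_{l^1}\mu>1/2$, and (3) holds if $s\dim_{l^1}\mu>1/2$. The inhomogeneous statements in \cite[Theorem B]{Yu} are proved along the way.
\end{remx}

\subsection{A Farey counting method}\label{Method}
A \emph{cylinder} of level $k\geq0$ is an interval $I=[x,x+p^{-k}]$ with $x=\sum_{j=1}^ka_jp^{-j}$ and all $a_j\in D$. We write $\mu_I=\mu|_I/\mu(I)$.

\begin{defn}
Let $0<\kappa<1$. We say that $\mu$ has \emph{Fourier exponent} $\kappa$ if, uniformly over all cylinders $I$ and all $R\geq1/|I|$,
\[
\sum_{\xi\in\mathbb{Z},\,|\xi|\leq R}|\hat\mu_I(\xi)|\ll R\,(R|I|)^{-\kappa}.\tag{F}
\]
\end{defn}

\begin{lma}\label{Exponent}
Let $\mu$ be a missing digits measure.
\begin{itemize}
\item[(1)] If $p\geq12$ and $\#D=p-1$, then $\mu$ has Fourier exponent
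\[
\kappa_p=1-\frac{\log A_p}{\log p}>\frac12,\qquad\text{where }A_p=\frac{3+\sqrt{16p+9}}{5}.
\]
\item[(2)] In general, $\mu$ has Fourier exponent $\kappa$ whenever $0<\kappa<\dim_{l^1}\mu$.
\end{itemize}
\end{lma}

\begin{thm}\label{Metric}
Let $\mu$ be a missing digits measure with Fourier exponent $\kappa>1/2$. Fix $\alpha\in(1/2,\kappa)$ and $\gamma\in\mathbb{R}$.
\begin{itemize}
\item[(1)] If $\psi$ is non-increasing and $\sum_q\psi(q)<\infty$, then $\mu(W(\psi,\gamma))=0$.
\item[(2)] Let $\nu>1$ satisfy $\nu/(\nu+1)<\alpha$, and put
\[
\beta=1+\nu-\frac{\nu}{\alpha}\in(0,1),\qquad\delta=\frac{\nu-1}{\nu+1},\qquad\delta'=\frac{(\nu-1)(1-s)}{\beta}.
\]
Then
\[
\Haus K\cap W(\psi_\nu,\gamma)\leq s-\delta,\qquad\Haus K\cap W_\nu\geq s-\max\{\delta,\delta'\}.
\]
\item[(3)] If $\psi(q)=1/(q\log\log q)$ for large $q$, then $\mu(W(\psi))=1$.
\end{itemize}
\end{thm}

\begin{proof}[Deduction of Theorem \ref{Main} and Remark \ref{General}]
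By Lemma \ref{Exponent}, Theorem \ref{Metric} applies to $\mu_{15}$, to $\mu_{10^7+1}$, and to any $\mu$ with $\dim_{l^1}\mu>1/2$. This gives Theorem \ref{Main}(2). As $\nu\to1$ we have $\beta\to2-1/\alpha>0$, so $\delta,\delta'\to0$. This gives Theorem \ref{Main}(1).

The inequality $\delta'\leq\delta$ says that $(1-s)(1+\nu)\leq\beta$, which is the same as
\[
\frac{\nu}{\nu+1}\leq\alpha s.
\]
For such $\nu>1$ we get $\Haus K\cap W_\nu=s-\delta=s+2/(\nu+1)-1$. This is the larger term in Conjecture \ref{BD}, because $s\geq\nu/(\nu+1)>(\nu-1)/\nu$. If $s\dim_{l^1}\mu>1/2$, we can arrange that $\alpha s>1/2$, and then all $\nu$ close to $1$ qualify.

For $p=10^7+1$ we have $A_p<0.801\sqrt p$, so $\kappa_p>1/2+0.22/16.2>0.513$. Take $\alpha=0.513$. As $s>0.999$, we have $\alpha s>21/41$, so every $\nu\in(1,21/20]$ qualifies.
\end{proof}

\subsection{Further comments}
\subsubsection{Earlier proofs}
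The general results of \cite{BHZ,Chen,HL2} rest on effective equidistribution of self-similar measures in the space of lattices. The most economical earlier route to Theorem \ref{Main} that we know of is Fourier analytic. It takes the $l^1$-dimension from \cite{Yu} or \cite{CVY}, where small bases are handled numerically. It takes parts (1) and (3) from \cite{HL1}, which combines a local counting property with the mass transference principle of \cite{He}. It takes part (2) from \cite[Sections 9 and 10]{Yu}.

\subsubsection{What is simplified}
There are four changes.
\begin{itemize}
\item We count \emph{reduced} fractions. Their exponential sums obey the same bound as those of all fractions, and their neighbourhoods are disjoint. So we get an asymptotic formula for the measure of a union, where \cite{Yu} estimates a sum of measures. Prime denominators and multiplicity estimates disappear. No smoothing is needed either.
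\item We pass the threshold $1/2$ by applying Cauchy--Schwarz to a sum of $p$ terms after setting one large term aside. This replaces the Erd\H{o}s--Kahane argument and the numerics.
\item Both lower bounds for the dimension come from one nested interval argument, driven by dominated convergence (Lemma \ref{Cover}).
\item The counting formula holds on each cylinder, so the divergence statement follows from a product bound. Quasi-independence and the passage from positive to full measure are not required.
\end{itemize}
The method does not reach $K_3$, and it does not give the whole divergence half of Conjecture \ref{KH}.

\subsubsection{What is borrowed}
Combining an $l^1$ bound for $\hat\mu$ with the divisor bound, and doing so on cylinders, is the idea of \cite{Yu}. The three ranges of scales in Section \ref{Lower} come from the proof of \cite[Theorem 9.5]{Yu}, and Frostman estimates on a single approximating set are used in \cite{HL1,HL2}. The digit-by-digit summation in Step 2 of Section \ref{One} is that of \cite[Section 4.1]{CVY}; see also \cite{Maynard}. Lemma \ref{Cover} is a form of Besicovitch's argument \cite{B34}, and it is close to the criteria for limsup sets in \cite{Falconer,PR,HS,He}. The formula for the exponential sum over Farey fractions is classical, as is the conditional Borel--Cantelli argument in Section \ref{Divergence}.

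\section{Structure of this paper}
Section \ref{Prelim} collects elementary facts. The counting estimate is proved in Section \ref{Counting}, and Lemma \ref{Exponent} in Section \ref{Fourier}. These two sections are independent of each other. Parts (1) and (2) of Theorem \ref{Metric} are proved in Section \ref{Dio}, and part (3) in Section \ref{Divergence}. Section \ref{AnyDigits} is needed only for Remark \ref{General}.

\section{Preliminaries}\label{Prelim}
\subsection{Cylinders}
The measure $\mu$ has no atoms. The cylinders of a given level cover $K$, overlap only at endpoints, and satisfy $\mu(I)=|I|^s$. An interval $U$ with $0<|U|\leq1$ meets at most three cylinders with length in $[|U|,p|U|)$. Hence $\mu(U)\ll|U|^s$ for all intervals $U$.

\subsection{Fourier series}
Write $e(x)=e^{2\pi ix}$ and $\hat\sigma(t)=\int e(-tx)\,d\sigma(x)$. If $I$ is a cylinder of level $k$, then $\mu_I$ is a translate of the law of $\sum_{j>k}a_jp^{-j}$. Therefore
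\[
|\hat\mu_I(t)|=|\hat\mu(|I|t)|=\prod_{j>k}g(t/p^j),\qquad g(x)=\frac1{\#D}\Big|\sum_{a\in D}e(ax)\Big|\leq1.
\]

Let $f$ be a bounded $1$-periodic function with finitely many discontinuities in $[0,1]$, and let $\hat f(\xi)=\int_0^1f(x)e(-\xi x)\,dx$. Then
\[
\int f\,d\mu_I=\sum_{\xi\in\mathbb{Z}}\hat f(\xi)\hat\mu_I(-\xi)\tag{P}
\]
whenever the series converges absolutely. Indeed, (P) holds for the Fej\'er means of $f$. These are uniformly bounded and converge to $f$ at its points of continuity, hence $\mu_I$-almost everywhere. Now use dominated convergence on both sides.

\subsection{Fractions}
Let $d(\xi)$ be the number of positive divisors of an integer $\xi\neq0$, let $\varphi$ be Euler's function and let $\Mob$ be the M\"obius function. We use three textbook facts \cite[Theorems 315, 330 and 271]{HW}: $d(\xi)\ll_\epsilon|\xi|^\epsilon$ for each $\epsilon>0$; $\Phi(Q):=\sum_{q\leq Q}\varphi(q)\asymp Q^2$; and
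\[
\sum_{\substack{0\leq a<q\\ \gcd(a,q)=1}}e(\xi a/q)=\sum_{l\mid q,\ l\mid\xi}l\Mob(q/l).\tag{R}
\]
For $Q\in\mathbb{N}$ and $r>0$, define
\[
E(Q,r,\gamma)=\Big\{x\in[0,1]:\Big|x-\frac{a+\gamma}{q}\Big|\leq r\text{ for some }a\in\mathbb{Z},\ 1\leq q\leq Q\Big\},
\]
and put $E(Q,r)=E(Q,r,0)$. Distinct fractions with denominators at most $Q$ are at least $Q^{-2}$ apart. So if $r<1/(2Q^2)$, the intervals of radius $r$ around them are disjoint.

\begin{lma}\label{Inclusion}
Let $\psi$ be eventually non-increasing with limit $0$. If $x$ lies in $E(Q,\psi(Q)/Q)$ for infinitely many $Q$, then $x\in W(\psi)$.
\end{lma}
\begin{proof}
Every rational lies in $W(\psi)$, so let $x$ be irrational. Each such $Q$ yields $q\leq Q$ with $0<\|qx\|\leq\psi(Q)$. This forces $q\to\infty$ as $Q\to\infty$, and then $\psi(Q)\leq\psi(q)$.
\end{proof}

\subsection{Asymptotic symbols}
The constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on $\mu$ and on fixed exponents such as $\kappa,\alpha,\nu$. They never depend on $Q$, $r$, $R$ or the cylinder $I$.

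\section{Fourier analysis: the counting estimate}\label{Counting}
\begin{thm}\label{Count}
Let $\mu$ have Fourier exponent $\kappa$, and let $0<\alpha<\kappa$.
\begin{itemize}
\item[(1)] For all $Q,r,\gamma$, we have $\mu(E(Q,r,\gamma))\ll Q^2r+Qr^\alpha$.
\item[(2)] If $r<1/(2Q^2)$ and $I$ is a cylinder with $|I|\geq1/Q$, then
\[
\mu_I(E(Q,r))=2r\Phi(Q)\Big(1+O\big(Q^{-1}r^{\alpha-1}|I|^{-\alpha}\big)\Big).
\]
\end{itemize}
\end{thm}
\begin{proof}
Let $I$ be a cylinder and let $0<r\leq\min\{1/2,|I|^2\}$. Let $Y$ be a finite multiset of real numbers such that
\[
\Big|\sum_{y\in Y}e(\xi y)\Big|\leq Q\,d(\xi)\quad\text{for all integers }\xi\neq0.\tag{S}
\]
Put $f(x)=\#\{y\in Y:\|x-y\|\leq r\}$. Then $\hat f(0)=2r\#Y$, and for $\xi\neq0$,
\[
|\hat f(\xi)|=\Big|\frac{\sin2\pi r\xi}{\pi\xi}\sum_{y\in Y}e(-\xi y)\Big|\ll Q|\xi|^\epsilon\min\{r,1/|\xi|\},
\]
where we take $\epsilon=(\kappa-\alpha)/2$. Cut the range of $|\xi|$ at the points $R=2^j/r$, $j\geq0$, and apply (F) to each piece. Since $R\geq|I|^{-2}$, we have $R^\epsilon\leq(R|I|)^{2\epsilon}$. Hence
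\[
\sum_{\xi\neq0}|\hat f(\xi)\hat\mu_I(-\xi)|\ll Q\sum_RR^{\epsilon}(R|I|)^{-\kappa}\leq Q\sum_R(R|I|)^{-\alpha}\ll Q(r/|I|)^\alpha.
\]
By (P), it follows that
\[
\int f\,d\mu_I=2r\#Y+O\big(Q(r/|I|)^\alpha\big).\tag{*}
\]

For (1), we may assume that $r\leq1/2$. Take $I=[0,1]$, and let $Y$ consist of the numbers $(a+\gamma)/q$ with $0\leq a<q\leq Q$. The sum in (S) has modulus at most $\sum_{q\leq Q,\,q\mid\xi}q\leq Q\,d(\xi)$. As $\#Y\leq Q^2$ and $f\geq1$ on $E(Q,r,\gamma)$, the claim follows from (*).

For (2), let $Y$ consist of the reduced fractions $a/q$ with $0\leq a<q\leq Q$. By (R),
\[
\sum_{y\in Y}e(\xi y)=\sum_{l\mid\xi}l\sum_{m\leq Q/l}\Mob(m).
\]
Each $l$ contributes at most $Q$ in modulus, so (S) holds. Now $\#Y=\Phi(Q)\asymp Q^2$, and by disjointness $f$ is the indicator function of $E(Q,r)$ on $[0,1]$. Again (*) gives the claim.
\end{proof}

\section{Fourier coefficients of missing digits measures}\label{Fourier}
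\subsection{One missing digit, proof of Lemma \ref{Exponent}(1)}\label{One}
\subsubsection*{Step 1: A single digit}
We claim that for all real $x$,
\[
\sum_{i=0}^{p-1}g(x+i/p)\leq A_p.\tag{**}
\]
Orthogonality of the characters of $\mathbb{Z}/p\mathbb{Z}$ gives
\[
\sum_{i=0}^{p-1}g(x+i/p)^2=\frac{p}{p-1}.
\]
One of the points $x+i/p$ is congruent modulo $1$ to some $t$ with $|t|\leq1/(2p)$. There the sum over all $p$ digits satisfies
\[
\Big|\sum_{a=0}^{p-1}e(at)\Big|=\Big|\frac{\sin\pi pt}{\sin\pi t}\Big|\geq\frac{2p}{\pi}>\frac{7p}{11},
\]
the quotient being read as $p$ when $t=0$. Removing one digit, we get
\[
u:=g(t)\geq\frac{7p/11-1}{p-1}\geq\frac35.
\]
Cauchy--Schwarz, applied to the other $p-1$ terms only, shows that
\[
\sum_{i=0}^{p-1}g(x+i/p)\leq u+\sqrt{p-(p-1)u^2}.
\]
The right side is a concave function of $u\in[0,1]$, with its maximum at $(p-1)^{-1/2}<3/5$. So it is at most its value at $u=3/5$, which is $A_p$. This proves (**).

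The inequality $A_p<\sqrt p$ reads $16p+9<(5\sqrt p-3)^2$, that is, $p>100/9$. Thus $\kappa_p>1/2$ for $p\geq12$.

\subsubsection*{Step 2: Iteration}
Let $I$ have level $k$. For $n\geq k$, put
\[
S_n=\sum_{0\leq\xi<p^n}\ \prod_{j=k+1}^ng(\xi/p^j),
\]
so that $S_k=p^k$. For $n>k$, write $\xi=\eta+ip^{n-1}$ with $0\leq\eta<p^{n-1}$ and $0\leq i<p$. Only the factor $g(\eta/p^n+i/p)$ depends on $i$, so (**) gives $S_n\leq A_pS_{n-1}$. Given $R\geq p^k$, choose $n$ with $p^{n-1}\leq R<p^n$. Then
\[
\sum_{|\xi|\leq R}|\hat\mu_I(\xi)|\leq2S_n\leq2p^kA_p^{n-k}=2p^n(p^n|I|)^{-\kappa_p}\leq2pR\,(R|I|)^{-\kappa_p},
\]
which is (F). \qed

\subsection{General digit sets, proof of Lemma \ref{Exponent}(2)}\label{AnyDigits}
Fix $\kappa'$ with $\kappa<\kappa'<\dim_{l^1}\mu$. Summing over dyadic ranges, we have
\[
\sum_{m\in\mathbb{Z}}|\hat\mu(m)|\min\{1,T/|m|\}\ll T^{1-\kappa'}\qquad(T\geq1).
\]
For real $t$, we may therefore apply (P) to the periodic function equal to $e(-tx)$ on $[0,1)$. This gives, uniformly in $t$,
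\[
|\hat\mu(t)|\ll\sum_{m\in\mathbb{Z}}\frac{|\hat\mu(m)|}{1+|t-m|}.
\]
Put $T=R|I|\geq1$, and sum over the points $t=|I|\xi$ with $\xi\in\mathbb{Z}$, $|\xi|\leq R$. They lie in $[-T,T]$ and have spacing $|I|\leq 1$. Treating $|m|\leq2T$ and $|m|>2T$ separately, we find that
\[
\sum_t\frac1{1+|t-m|}\ll|I|^{-1}\log(2T)\min\{1,T/|m|\}.
\]
Hence $\sum_{|\xi|\leq R}|\hat\mu_I(\xi)|\ll|I|^{-1}T^{1-\kappa'}\log(2T)\ll RT^{-\kappa}$. \qed

\section{Farey counting and metric Diophantine approximation}\label{Dio}
From now on, $\mu$, $\alpha$ and $\gamma$ are as in Theorem \ref{Metric}.

\subsection{Khinchine convergence, proof of Theorem \ref{Metric}(1)}
Let $\psi$ be non-increasing, and let $Q$ run over the powers of $2$. Grouping the denominators into the ranges $Q<q\leq2Q$ gives
\[
K\cap W(\psi,\gamma)\subset\limsup_QE(2Q,\psi(Q)/Q,\gamma).\tag{L}
\]
By Theorem \ref{Count}(1), the set with index $Q$ has measure
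\[
\ll Q\psi(Q)+Q^{1-2\alpha}(Q\psi(Q))^\alpha.
\]
If $\sum_q\psi(q)<\infty$, then $\sum_QQ\psi(Q)<\infty$ by Cauchy condensation. Since $\alpha>1/2$, the second terms are summable too. The Borel--Cantelli lemma finishes the proof. \qed

\subsection{Besicovitch--Jarn\'ik type results: the upper bound}
Let $\nu,\beta,\delta,\delta'$ be as in Theorem \ref{Metric}(2). For the rest of this section put $r=Q^{-1-\nu}$, so that
\[
Q^2r=Q^{1-\nu}=r^\delta,\qquad Q^{-1}r^{\alpha-1}=Q^{-\alpha\beta}.\tag{E}
\]
The set $K\cap E(2Q,r,\gamma)$ is covered by the cylinders with length in $(r/p,r]$ that meet it. They lie in $E(2Q,2r,\gamma)$, which has measure $\ll r^\delta$ by Theorem \ref{Count}(1) and (E). So there are $\ll r^{\delta-s}$ of them. (As $K$ contains a rational, the case $\gamma=0$ shows that $\delta\leq s$.) For each $t>s-\delta$, the sum of $r^{\delta-s}r^t$ over $Q=1,2,4,\dots$ converges. By (L), we conclude that $\mathcal{H}^t(K\cap W(\psi_\nu,\gamma))=0$. This is the upper bound in Theorem \ref{Metric}(2). \qed

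\subsection{Besicovitch--Jarn\'ik type results: the lower bound}\label{Lower}
\begin{lma}\label{Cover}
Let $0<\rho<s$. For each $n$, let $E_n\subset[0,1]$ be a finite union of disjoint closed intervals, whose maximal length tends to $0$ as $n\to\infty$. Assume that $\mu(E_n)>0$, and put $\sigma_n=\mu|_{E_n}/\mu(E_n)$. Suppose that
\begin{itemize}
\item[(a)] $\sigma_n(I)\to\mu(I)$ for each cylinder $I$;
\item[(b)] $\sigma_n(I)\ll|I|^\rho$, uniformly over all $n$ and all cylinders $I$.
\end{itemize}
Then $X=K\cap\limsup_nE_n$ satisfies $\mathcal{H}^\rho(X)=\infty$.
\end{lma}
\begin{proof}
Both hypotheses extend to all intervals $U\subset[0,1]$. For (b), cover $U\cap K$ by three cylinders of comparable length. For (a), at most four cylinders of level $k$ meet $U$ without being contained in it, so $\limsup_n|\sigma_n(U)-\mu(U)|\leq4p^{-ks}$ for every $k$.

Suppose that $\mathcal{H}^\rho(X)<\infty$. Then $X$ has covers by arbitrarily short open intervals $U_i$ with $\sum_i|U_i|^\rho\leq\mathcal{H}^\rho(X)+1$. As $\mu(U_i)\ll|U_i|^s$ and $s>\rho$, we can fix such a cover with $\sum_i\mu(U_i)<1$. Call a set $J\subset[0,1]$ \emph{light} if
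\[
\sum_i\mu(U_i\cap J)<\mu(J).
\]
Thus $[0,1]$ is light. A light set meets $K$, and it is not contained in any $U_i$.

Let $J$ be a light closed interval. By (a), $\sigma_n(J)\to\mu(J)$. By (a) and dominated convergence, with the summable majorant $O(|U_i|^\rho)$ from (b),
\[
\sum_i\sigma_n(U_i\cap J)\to\sum_i\mu(U_i\cap J).
\]
So $\sum_i\sigma_n(U_i\cap J)<\sigma_n(J)$ for all large $n$, which says exactly that $J\cap E_n$ is light. By additivity, one of the finitely many closed intervals forming $J\cap E_n$ is light.

Starting from $[0,1]$ and repeating this, we obtain light closed intervals $J_1\supset J_2\supset\cdots$ and indices $n_1<n_2<\cdots$ with $J_j\subset E_{n_j}$. The intervals shrink to a point $x$, and $x\in X$ because $K$ is closed. Some $U_i$ contains $x$, and being open it contains $J_j$ for large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Metric}(2)]
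Put $\rho=s-\max\{\delta,\delta'\}$. We may assume that $\rho>0$. Let $E_Q=E(Q,r)$, where $Q$ runs over all sufficiently large integers. Then $r<1/(2Q^2)$, so $E_Q$ is a union of disjoint closed intervals of length at most $2r$. By Theorem \ref{Count}(2) and (E), we have $\mu(E_Q)\asymp Q^2r=r^\delta$. We estimate $\sigma_Q=\mu|_{E_Q}/\mu(E_Q)$ on a cylinder $I$.

\emph{Case 1: $|I|\geq Q^{-\beta}$.} Since $\beta<1$, Theorem \ref{Count}(2) applies to $I$ as well as to $[0,1]$. With (E), it gives
\[
\sigma_Q(I)=\mu(I)\frac{\mu_I(E_Q)}{\mu(E_Q)}=\mu(I)\Big(1+O\big((Q^\beta|I|)^{-\alpha}\big)\Big)\ll|I|^s.
\]
In particular, $\sigma_Q(I)\to\mu(I)$ for each fixed $I$.

\emph{Case 2: $|I|\leq Q^{-2}$.} The fractions are $Q^{-2}$-separated, so $I$ meets at most two of the intervals of $E_Q$. Hence
\[
\mu(E_Q\cap I)\ll\min\{r,|I|\}^s\leq r^\delta|I|^{s-\delta},
\]
and $\sigma_Q(I)\ll|I|^{s-\delta}$.

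\emph{Case 3: $Q^{-2}<|I|<Q^{-\beta}$.} The cylinder $I$ has $\ll(|I|Q^2)^s$ subcylinders with length in $(Q^{-2}/p,Q^{-2}]$. By Case 2, each meets $E_Q$ in a set of measure $\ll r^s$. Using $Q<|I|^{-1/\beta}$, we get
\[
\sigma_Q(I)\ll\frac{(|I|Q^2r)^s}{Q^2r}=|I|^sQ^{(\nu-1)(1-s)}\leq|I|^{s-\delta'}.
\]

In each case $\sigma_Q(I)\ll|I|^\rho$, so Lemma \ref{Cover} applies. By Lemma \ref{Inclusion}, $\limsup_QE_Q\subset W_\nu$. Therefore $\mathcal{H}^\rho(K\cap W_\nu)=\infty$, and $\Haus K\cap W_\nu\geq\rho$.
\end{proof}

\section{Weak Khinchine divergence}\label{Divergence}
\begin{proof}[Proof of Theorem \ref{Metric}(3)]
Fix a positive integer $L$ with $3/L\leq2\alpha-1$. For large $j$, put
\[
Q_j=p^{L^j},\qquad r_j=\frac{\psi(Q_j)}{2Q_j}\asymp\frac1{jQ_j^2}.
\]
Let $G_j$ be the union of the cylinders of length $Q_j^{-3}$ that meet $E(Q_j,r_j)$. For large $j$ we have $Q_j^{-3}\leq r_j<1/(2Q_j^2)$, and so
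\[
K\cap E(Q_j,r_j)\subset G_j\subset E(Q_j,\psi(Q_j)/Q_j).
\]
By Lemma \ref{Inclusion}, it suffices to show that $\mu(\limsup_jG_j)=1$.

Let $I$ be a cylinder of length $Q_{j-1}^{-3}$. Then $|I|=Q_j^{-3/L}\geq Q_j^{1-2\alpha}\geq 1/Q_j$. So Theorem \ref{Count}(2) applies, with relative error
\[
\ll Q_j^{-1}r_j^{\alpha-1}|I|^{-\alpha}\ll jQ_j^{-(1-\alpha)(2\alpha-1)},
\]
which tends to $0$. Hence there is $c_0>0$ such that, for all large $j$ and all such $I$,
\[
\mu_I(G_j)\geq\mu_I(E(Q_j,r_j))\geq r_j\Phi(Q_j)\geq c_0/j.
\]
Fix a large $m$ and let $j\geq m$. Up to a $\mu$-null set, $K\setminus\bigcup_{m\leq i<j}G_i$ is a union of cylinders of length $Q_{j-1}^{-3}$. Removing $G_j$ takes away a proportion at least $c_0/j$ of the measure of each of them. By induction,
\[
\mu\Big(K\setminus\bigcup_{j=m}^NG_j\Big)\leq\prod_{j=m}^N\Big(1-\frac{c_0}{j}\Big),
\]
which tends to $0$ as $N\to\infty$. So $\mu(\bigcup_{j\geq m}G_j)=1$ for every large $m$, as required.
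\end{proof}

\begin{thebibliography}{99}
\bibitem{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, arXiv:2409.08061.
\bibitem{B34} A. S. Besicovitch, \emph{Sets of fractional dimensions (IV): on rational approximation to real numbers}, J. London Math. Soc. \textbf{9} (1934), 126--131.
\bibitem{BD} Y. Bugeaud and A. Durand, \emph{Metric Diophantine approximation on the middle-third Cantor set}, J. Eur. Math. Soc. \textbf{18} (2016), 1233--1272.
\bibitem{Chen} S. Chen, \emph{The Hausdorff dimension of the intersection of $\psi$-well approximable numbers and self-similar sets}, arXiv:2510.17096.
\bibitem{CVY} S. Chow, P. P. Varj\'u and H. Yu, \emph{Counting rationals and diophantine approximation in missing-digit Cantor sets}, arXiv:2402.18395.
\bibitem{Falconer} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. (2) \textbf{49} (1994), 267--280.
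\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.
\bibitem{He} Y. He, \emph{A unified approach to mass transference principle and large intersection property}, arXiv:2402.00513.
\bibitem{HL1} Y. He and L. Liao, \emph{Jarn\'ik-type theorem for self-similar sets}, arXiv:2602.01307.
\bibitem{HL2} Y. He and L. Liao, \emph{Hausdorff dimension of $\tau$-approximable points on self-similar sets in $\mathbb{R}^d$}, arXiv:2608.15686.
\bibitem{HS} M. Hussain and D. Simmons, \emph{A general principle for Hausdorff measure}, arXiv:1808.02135.
\bibitem{KL} O. Khalil and M. L\"uthi, \emph{Random walks, spectral gaps, and Khintchine's theorem on fractals}, Invent. Math. \textbf{232} (2023), 713--831.
\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. (N.S.) \textbf{10} (2004), 479--523.
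\bibitem{LSV} J. Levesley, C. Salp and S. Velani, \emph{On a problem of K. Mahler: Diophantine approximation and Cantor sets}, Math. Ann. \textbf{338} (2007), 97--118.
\bibitem{Mahler} K. Mahler, \emph{Some suggestions for further research}, Bull. Austral. Math. Soc. \textbf{29} (1984), 101--108.
\bibitem{Maynard} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. \textbf{217} (2019), 127--218.
\bibitem{PR} T. Persson and H. W. J. Reeve, \emph{A Frostman type lemma for sets with large intersections, and an application to Diophantine approximation}, arXiv:1302.0954.
\bibitem{Yu} H. Yu, \emph{Rational points near self-similar sets}, arXiv:2101.05910.
\end{thebibliography}

\end{document}
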